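\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Thm}{Theorem}
\renewcommand{\theThm}{\Alph{Thm}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\AC}{\mathcal{AC}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\bdy}{\partial}
\newcommand{\rY}{|_Y}
\newcommand{\Teich}{Teichm\"uller }
\DeclareMathOperator{\size}{size}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\I}{i}

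\begin{document}

\title[Teichm\"uller geodesics and subsurfaces]
{A short proof of Rafi's description of a Teichm\"uller geodesic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Rafi's theorem that, seen from a subsurface, a \Teich
geodesic follows a geodesic during one interval of time and is coarsely stationary
outside of it. The interval is defined by comparing two flat lengths, and the link
between flat and conformal geometry is a single length--area estimate. As an
application, we recover the fact that \Teich geodesics do not backtrack in any
subsurface.
\end{abstract}

\maketitle

\section{Introduction}

A \Teich geodesic is easy to write down: one stretches a flat surface horizontally
and contracts it vertically. It is harder to say what this does to the conformal
geometry of a given subsurface. Building on \cite{Raf05, Raf07a, Raf07b}, Rafi gave
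the following answer, which is the main theorem of \cite{Raf14}.

\begin{Thm}[Rafi]\label{Thm:A}
Given a \Teich geodesic $\calG$ in $\calT(S)$ and a subsurface $Y$, one can find a
possibly empty interval $I_Y\subset\RR$ with these properties. Throughout $I_Y$, the
subsurface $Y$ is isolated and the restriction of $\calG$ to $Y$ stays uniformly close
to a geodesic in $\calT(Y)$. On each component of $\RR\smallsetminus I_Y$, the
projection of $\calG$ to the curve complex of $Y$ has uniformly bounded diameter.
\end{Thm}

Here \emph{isolated} means that each boundary curve of $Y$ has an expanding annulus of
large modulus on the side of $Y$. The precise version is \cite[Theorem 5.3]{Raf14}. We
prove a slightly stronger one, Theorem~\ref{Thm:Main}, and treat annuli in
Proposition~\ref{Prop:Annuli}.

The original proof defines $I_Y$ through the moduli of the expanding annuli. To control
the times outside of $I_Y$, it extracts one statement from a proof in \cite{Raf07a} and
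another from a proof in \cite{Raf05}. For the times in $I_Y$, it uses Minsky's extremal
length estimates \cite{Min96} and Kerckhoff's formula \cite{Ker80}. We need none of
these. Instead, we let $I_Y$ be the set of times at which
\begin{center}
\emph{$\bdy Y$ is much shorter, in the flat metric, than every curve in $Y$.}
\end{center}
With the right normalization this set is visibly an interval. One length--area
estimate (Lemma~\ref{Lem:Log}) then shows both that $Y$ is isolated in $I_Y$ and that
nothing moves outside of $I_Y$. The restriction of $\calG$ to $Y$ is handled by
Koebe's distortion theorem.

Several ideas are borrowed. Corollary~\ref{Cor:Collar} is Rafi's flat collar lemma
\cite[Theorem 1.3]{Raf05}, proved there by following the topology and the area of
growing neighborhoods of a curve. We replace that argument with one explicit metric.
Such logarithmic metrics are classical \cite{Ahl73}, and the logarithmic estimate for
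expanding annuli goes back to Minsky \cite{Min92}. Counting crossings with a heavy
band of leaves (Lemma~\ref{Lem:Band}) is also an idea from \cite{Raf05}. Capping off a
flat subsurface with triangles is due to Rafi \cite{Raf07b, Raf14}; we use a fold in
place of his double cover. The connectedness argument that ends the proof of
Theorem~\ref{Thm:Main} is taken from \cite{Raf14}, and Lemma~\ref{Lem:Filling} is a
standard kind of quasiconformal surgery.

As in \cite{Raf14}, Theorem~\ref{Thm:A} allows one to extend a theorem of Masur and
Minsky \cite{MM99} from $S$ to its subsurfaces.

\begin{Thm}[Rafi]\label{Thm:B}
For every subsurface $Y$, the shadow of a \Teich geodesic in the curve complex of $Y$
is an unparametrized quasi-geodesic with uniform constants.
\end{Thm}

We do not revisit the applications to fellow traveling and thin triangles given in
\cite{Raf14}.

\subsection*{Organization of the paper}
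Section~\ref{Sec:Markings} recalls markings and projections.
Section~\ref{Sec:Quadratic} contains the length--area estimate and its two
consequences. In Section~\ref{Sec:Restriction} we restrict a quadratic differential to
a subsurface. Theorem~\ref{Thm:A} is proved in Section~\ref{Sec:Geodesic} for
non-annular subsurfaces. Annuli and Theorem~\ref{Thm:B} are treated in
Section~\ref{Sec:Backtrack}.

\subsection*{Notation}
The constants in $O(\cdot)$ depend only on the topology of $S$ and on the isolation
threshold $M$ fixed in Section~\ref{Sec:Quadratic}. Theorem numbers in \cite{Raf14}
refer to its first arXiv version.

\section{Markings and projections}\label{Sec:Markings}

Let $S$ be an orientable surface of finite type with $\chi(S)<0$. Curves are simple,
non-trivial and non-peripheral, and subsurfaces are connected and essential.
Theorem~\ref{Thm:A} has no content when $Y$ is $S$ or a pair of pants. So, until
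Section~\ref{Sec:Backtrack}, \emph{$Y$ is a proper subsurface that is neither an
annulus nor a pair of pants}. In $\calT(Y)$, the boundary components of $Y$ are treated
as punctures. Lengths and intersection numbers of $\bdy Y$ are summed over all of its
components, even if two of them are isotopic in $S$.

\subsection*{Short markings}
The extremal length of a family of paths $\Gamma$ in a Riemann surface $x$ is
\[
\Ext_x(\Gamma)=\sup_\rho\
\frac{\inf_{\gamma\in\Gamma}\ell_\rho(\gamma)^2}{\operatorname{area}(\rho)},
\]
where $\rho$ ranges over conformal metrics. For a curve, one takes the family of its
representatives. The modulus of an annulus is the extremal length of the paths that
cross it. If the annulus has modulus $m$ and core $\alpha$, then $\alpha$ has hyperbolic
length at most $\pi/m$, and every curve crossing $\alpha$ has extremal length at least
$m$.

By Bers' theorem there is a constant $B=B(S)$ such that every $x\in\calT(S)$ has a
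pants decomposition whose curves have extremal length at most $B$; the greedy algorithm
produces one. A \emph{short marking} consists of such a pants decomposition together
with transversals. The transversals play no role before Section~\ref{Sec:Backtrack}.

\subsection*{Subsurface projection}
Let $\AC(Y)$ be the arc and curve graph of $Y$. Realize $\bdy Y$ by geodesics in a
hyperbolic metric on $S$. The projection to $\AC(Y)$ of a multicurve or a measured
lamination consists of the essential arcs and curves in which its geodesic
representative meets $Y$. It has diameter at most one, and a curve \emph{cuts} $Y$ if
its projection is non-empty. A marking is projected through its pants decomposition,
and $d_Y$ denotes the diameter of the union of two projections. Recall that distance
in $\AC(Y)$ is bounded above in terms of intersection number \cite{MM99, MM00}.

\begin{lemma}\label{Lem:Band}
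Let $\lambda$ be a measured lamination with $\I(\bdy Y,\lambda)>0$ and let $\gamma$ be
a curve that cuts $Y$. If $\I(\gamma,\lambda)\le D\,\I(\bdy Y,\lambda)$, then
$d_Y(\gamma,\lambda)$ is bounded in terms of $D$ and $S$.
\end{lemma}

\begin{proof}
The leaves of $\lambda$ that cross $\bdy Y$ meet $Y$ in disjoint essential arcs of total
measure $\I(\bdy Y,\lambda)/2$. These arcs fall into at most $N=3|\chi(S)|$ isotopy
classes, so some class $\nu$ has measure at least $\I(\bdy Y,\lambda)/2N$. For a
component $\gamma'$ of $\gamma\cap Y$ we get
\[
\I(\gamma',\nu)\,\frac{\I(\bdy Y,\lambda)}{2N}\le \I(\gamma,\lambda).
\]
Hence $\I(\gamma',\nu)\le 2ND$.
\end{proof}

\subsection*{Fenchel--Nielsen projection}
For $x\in\calT(S)$, the point $x\rY\in\calT(Y)$ is defined by extending $\bdy Y$ to a
pants decomposition, replacing the curves of $\bdy Y$ with cusps, and keeping the
Fenchel--Nielsen coordinates of the curves inside $Y$. All we use about it is the
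following fact, which holds for any choice of the pants decomposition.

\begin{theorem}[{\cite[Theorem 2.1 and Corollary 2.2]{BMMS14}}]\label{Thm:Pants}
A hyperbolic pair of pants with one or two chosen cuffs of length at most $1/2$ embeds
$\frac94$--quasiconformally in the pair of pants obtained by replacing these cuffs with
cusps. The embedding preserves the seams and is an isometry on the other cuffs.
\end{theorem}

Suppose that the curves of $\bdy Y$ have length at most $1/2$ in $x$. Gluing these maps,
we see that the subsurface of $x$ with geodesic boundary representing $Y$ embeds
$\frac94$--quasiconformally in $x\rY$, respecting the markings. This also appears in
the proof of \cite[Theorem 6.1]{Min96}.

\section{Geometry of quadratic differentials}\label{Sec:Quadratic}

\subsection*{Flat lengths}
Let $q$ be a quadratic differential on $x\in\calT(S)$, with at most simple poles at the
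punctures. It defines a flat metric whose cone angles are multiples of $\pi$ and are at
least $2\pi$ away from the punctures. Let $\lambda_-$ and $\lambda_+$ be its vertical
and horizontal foliations. For a curve $\gamma$, let $\ell_q(\gamma)$ be the infimal
flat length of a representative, and set $h_q(\gamma)=\I(\gamma,\lambda_-)$ and
$v_q(\gamma)=\I(\gamma,\lambda_+)$. Then
\begin{equation}\label{Eq:hv}
\max(h_q,v_q)\le \ell_q\le h_q+v_q .
\end{equation}
Let $\size_q(Y)$ be the flat length of the shortest essential curve in $Y$.

\subsection*{A length--area estimate}
Flat distances are measured in $S$ with its punctures filled in.

\begin{lemma}\label{Lem:Log}
There is a constant $c=c(S)>0$ with the following property. If every path in a family
$\Gamma$ starts within flat distance $\delta$ of a point $o$ and has flat length at
least $R$, then
\[
\Ext_x(\Gamma)\ge c\,\log\frac{R}{2\delta}.
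\]
\end{lemma}

\begin{proof}
We may assume that $R\ge 2\delta$. Put $L=\log(1+R/2\delta)$, so that $L\ge\log 2$. Let
$r(z)$ be the flat distance from $o$ to $z$. Define
\[
\rho=\frac{|q|^{1/2}}{\delta+r}\quad\text{where } r\le R+\delta,
\qquad \rho=0\quad\text{elsewhere}.
\]
After a path in $\Gamma$ has traveled a flat length $u$, we have $r\le\delta+u$. So its
$\rho$--length is at least $\int_0^R du/(2\delta+u)=L$.

The last straight piece of a shortest path from $o$ to $z$ starts at $o$, at a zero of
$q$ or at a puncture, and has length $u\le r(z)$. Thus the support of $\rho$ is covered
by polar coordinates about these points, in which the density of $\rho$ is at most
$1/(\delta+u)$. The sum of the cone angles at these points is at most a constant
$\Theta=\Theta(S)$, because the orders of $q$ add up to
$4\operatorname{genus}(S)-4$. Therefore
\[
\operatorname{area}(\rho)\le\Theta\int_0^{R+\delta}\frac{u\,du}{(\delta+u)^2}
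\le\Theta\log\Big(2+\frac R\delta\Big)=\Theta\,(L+\log2)\le 2\Theta L .
\]
Hence $\Ext_x(\Gamma)\ge L/2\Theta$.
\end{proof}

\begin{corollary}\label{Cor:Collar}
If the curves $\gamma$ and $\beta$ cross and $\Ext_x(\gamma)\le B$, then
$\ell_q(\gamma)\le 2e^{B/c}\,\ell_q(\beta)$.
\end{corollary}

\begin{proof}
Take a representative of $\beta$ of length at most $2\ell_q(\beta)$ and a point $o$ on
it. Every representative of $\gamma$ meets it, and so passes within $\ell_q(\beta)$ of
$o$. Apply Lemma~\ref{Lem:Log} with $\delta=\ell_q(\beta)$ and $R=\ell_q(\gamma)$.
\end{proof}

\subsection*{Expanding annuli}
We recall the flat representative of a subsurface; see \cite[Section 3]{Raf05} or
\cite{MT17}. The completion of the universal cover of $(S,q)$ is CAT(0). The geodesic
representatives of a curve, which may pass through punctures, sweep out a possibly
degenerate flat cylinder. For a component $\alpha$ of $\bdy Y$, let $\alpha^*$ be the
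representative closest to $Y$. In the completed cover of $S$ corresponding to
$\pi_1(Y)$, the curves $\alpha^*$ bound a possibly degenerate copy $\sY$ of $Y$. Its
boundary angles are at least $\pi$ and its interior embeds in $S$. Linear maps preserve
geodesics, so $\sY$ is the same set for all the differentials $Aq$ with
$A\in\SL(2,\RR)$.

The \emph{expanding annulus} $\sE_q(\alpha)$ is the largest open metric neighborhood of
$\alpha^*$ in $\sY$ that is an embedded annulus containing no puncture of $Y$ and no
other boundary point. Let $w_q(\alpha)$ be its width and $M_q(\alpha,Y)$ its modulus.
Both are zero if there is no such neighborhood. If all the widths are positive, then
$\sY$ is a surface.

Call an arc from $\alpha^*$ to $\bdy\sY$, or to a puncture of $Y$, \emph{essential} if
it is not homotopic into $\alpha^*$. Such an arc has to cross $\sE_q(\alpha)$.
Conversely, a growing neighborhood of $\alpha^*$ stops being an annulus only when it
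runs into itself, another boundary component or a puncture. This produces a simple arc
of length at most $2w_q(\alpha)$. The arc is essential, because nearest points on a
convex subset of a CAT(0) space are unique. Thus
\begin{equation}\label{Eq:Arc}
w_q(\alpha)\ \le\ \text{length of the shortest essential arc from }\alpha^*\ \le\
2w_q(\alpha).
\end{equation}

\begin{corollary}\label{Cor:Width}
For every component $\alpha$ of $\bdy Y$,
\[
\size_q(Y)\le 4w_q(\alpha)+\ell_q(\bdy Y)
\qquad\text{and}\qquad
M_q(\alpha,Y)\ge c\,\log\frac{w_q(\alpha)}{2\ell_q(\alpha)} .
\]
\end{corollary}

\begin{proof}
Take a simple essential arc from $\alpha^*$ of length at most $2w_q(\alpha)$. A regular
neighborhood of this arc and of the boundary components or puncture at its ends is a
pair of pants. Since $Y$ is not a pair of pants, one of the cuffs is essential in $Y$.
It runs at most twice along the arc and at most once along $\bdy\sY$, which gives the
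first inequality. The second is Lemma~\ref{Lem:Log} for the paths crossing
$\sE_q(\alpha)$, with $o\in\alpha^*$, $\delta=\ell_q(\alpha)$ and $R=w_q(\alpha)$.
\end{proof}

Fix any constant $M\ge B+7$. Following \cite{Raf14}, we call $Y$ \emph{isolated} in $q$
if $M_q(\alpha,Y)\ge M$ for every component $\alpha$ of $\bdy Y$. In this case each
$\alpha$ has hyperbolic length at most $\pi/7<1/2$.

\section{Restricting a quadratic differential to a subsurface}\label{Sec:Restriction}

Let $W$ be a Riemann surface marked by the interior of $Y$. A \emph{filling} of $W$ is a
point $y\in\calT(Y)$ together with a conformal embedding $W\to y$ that respects the
markings. We show that $\sY$ has a flat filling, and that the choice of filling hardly
matters.

\begin{lemma}\label{Lem:Cap}
If $Y$ is isolated in $q$, then the interior of $\sY$ has a filling $y$ to which $q$
extends as a quadratic differential $p$ with at most simple poles at the punctures.
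\end{lemma}

\begin{proof}
We treat each boundary component $\alpha^*$ separately. It has a point $b$ with angle
larger than $\pi$. Otherwise $\alpha^*$ would bound a flat cylinder in $\sY$ and would
not be the representative closest to $Y$. Call a boundary point other than $b$ a
\emph{corner} if its angle is not a multiple of $\pi$. The corners and $b$ divide the
boundary component into \emph{sides}.

Suppose there is a corner, with angle $\theta>\pi$. Choose $\phi\in(0,\pi)$ with
$\theta+\phi\in\pi\ZZ$, and glue a Euclidean triangle with angle $\phi$ at this corner
along the two adjacent sides. The points that become interior have cone angles in
$\{2\pi,3\pi,\dots\}$. Boundary angles remain at least $\pi$, the angle at $b$ remains
larger than $\pi$, and the number of corners drops. Repeat until there are no corners.

Now fold the boundary circle shut, by identifying the points at equal distance from $b$
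on its two sides, and make the point opposite to $b$ a puncture. The angle there is a
positive multiple of $\pi$. Every other new cone angle, except possibly the one at $b$,
is in $\{2\pi,3\pi,\dots\}$. All the new cone points lie in a disk bounded by a curve in
$\sY$, along which the holonomy is $\pm1$. So the angle at $b$ is also a multiple of
$\pi$. Being larger than $\pi$, it is at least $2\pi$.

The resulting flat surface has holonomy $\pm 1$ and has angle $\pi$ only at punctures.
Hence it is given by a quadratic differential as required.
\end{proof}

\begin{lemma}\label{Lem:Filling}
Suppose that every end of $W$ corresponding to a component of $\bdy Y$ has an annular
neighborhood of modulus at least $1$. Then any two fillings $y,y'$ of $W$ satisfy
$d_{\calT(Y)}(y,y')=O(1)$.
\end{lemma}

\begin{proof}
We can pass from $y$ to $y'$ by changing the piece attached to one end at a time. So
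assume that they differ at only one end. The middle circle of the annulus at this end
cuts off once-punctured disks $D\subset y$ and $D'\subset y'$, whose complements are
identified. Both disks contain the same half $U$ of the annulus. Let $\varphi$ and
$\varphi'$ map $D$ and $D'$ conformally onto the punctured unit disk.

The map $f=\varphi'\circ\varphi^{-1}$ is conformal on $\varphi(U)$ and preserves the
unit circle. The annulus $\varphi(U)$ borders this circle, surrounds $0$, and has
modulus at least $1/2$. By Gr\"otzsch's theorem it contains $\{1-\eta<|z|<1\}$ for a
universal $\eta>0$. By reflection, $f$ is univalent on
$\{1-\eta<|z|<(1-\eta)^{-1}\}$. Koebe's distortion theorem now shows that the values of
$|f'|$ on the unit circle are uniformly comparable with each other, and so with their
mean, which is $1$.

Therefore $F(re^{i\theta})=r f(e^{i\theta})$ is uniformly quasiconformal. The map
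$y\to y'$ equal to $(\varphi')^{-1}\circ F\circ\varphi$ on $D$ and to the identity
elsewhere is then uniformly quasiconformal. It respects the markings since $D$ is a
once-punctured disk.
\end{proof}

\begin{theorem}\label{Thm:Restriction}
If $Y$ is isolated in $(x,q)$, then every filling $y$ of the interior of $\sY$
satisfies $d_{\calT(Y)}(y,x\rY)=O(1)$.
\end{theorem}

\begin{proof}
Let $X$ be the cover of $x$ corresponding to $\pi_1(Y)$, and let $z$ be a filling of
$X$, obtained by attaching punctured disks to its funnels. The surface $X$ contains the
interior $W_q$ of $\sY$ and the interior $W_h$ of the representative of $Y$ with
hyperbolic geodesic boundary. So $z$ is a filling of both. Lemma~\ref{Lem:Filling}
applies to $W_q$, because $Y$ is isolated. It also applies to $W_h$, because the
standard half-collar of a geodesic of length at most $1/2$ has modulus larger than $1$
\cite{Bus92}.

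By Theorem~\ref{Thm:Pants}, $W_h$ embeds $\frac94$--quasiconformally in $x\rY$. Change
the conformal structure on the image so that this embedding becomes conformal. We obtain
a filling $y'$ of $W_h$ with $d_{\calT(Y)}(y',x\rY)\le\frac12\log\frac94$. Finally,
$d_{\calT(Y)}(y,z)$ and $d_{\calT(Y)}(z,y')$ are $O(1)$ by Lemma~\ref{Lem:Filling}.
\end{proof}

\section{Restricting a \Teich geodesic to a subsurface}\label{Sec:Geodesic}

Let $\calG(t)=(x_t,q_t)$ be a \Teich geodesic, where $q_t=g_tq_0$ and
$g_t=\operatorname{diag}(e^t,e^{-t})$. Let $\mu_t$ be a short marking of $x_t$, with
pants decomposition $\calP_t$. We abbreviate the subscript $q_t$ to $t$. Thus
$h_t=e^th_0$ and $v_t=e^{-t}v_0$, while any flat length changes by a factor of at most
$e^{|t-u|}$ between times $t$ and $u$.

Define $K$ by $c\log\frac{K-2}{64}=M$, and set
\[
I_Y=\Big\{\,t\in\RR\ :\ K\,h_t(\bdy Y)\le\size_t(Y)\ \text{ and }\
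K\,v_t(\bdy Y)\le\size_t(Y)\Big\}.
\]
The function $h_t(\bdy Y)/\size_t(Y)$ is continuous and non-decreasing, and
$v_t(\bdy Y)/\size_t(Y)$ is continuous and non-increasing. Hence $I_Y$ is a closed
interval, possibly empty or unbounded.

\begin{theorem}\label{Thm:Main}
There is a \Teich geodesic $\calF(t)=(y_t,p_t)$, $t\in\RR$, in $\calT(Y)$ such that the
following hold.
\begin{enumerate}
\item $Y$ is isolated in $q_t$ for every $t\in I_Y$.
\item Whenever $Y$ is isolated in $q_t$, we have $d_{\calT(Y)}(x_t\rY,y_t)=O(1)$.
\item If $a<b$ and $(a,b)\cap I_Y=\emptyset$, then $d_Y(\mu_a,\mu_b)=O(1)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) For $t\in I_Y$, Equation~\eqref{Eq:hv} gives
$\size_t(Y)\ge\frac K2\ell_t(\bdy Y)$. By Corollary~\ref{Cor:Width}, every component
$\alpha$ of $\bdy Y$ satisfies
\begin{equation}\label{Eq:Wide}
\frac{w_t(\alpha)}{\ell_t(\alpha)}\ge\frac{K-2}{8},
\end{equation}
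and hence $M_t(\alpha,Y)\ge M$.

(2) If $Y$ is never isolated, any geodesic $\calF$ will do. Otherwise, apply
Lemma~\ref{Lem:Cap} at one time $u$ when $Y$ is isolated, to obtain a differential $p$.
Let $p_t=g_{t-u}\,p$ and let $y_t$ be the underlying Riemann surface. After scaling to
unit area, this is a \Teich geodesic. The set $\sY$ does not depend on time, and $p_t$
agrees with $q_t$ on it. So $y_t$ is a filling of the interior of $\sY$ with the
conformal structure of $q_t$, for every $t$. Now apply Theorem~\ref{Thm:Restriction}.

(3) Consider the closed sets
\[
J_-=\{t:\size_t(Y)\le K\,h_t(\bdy Y)\},\qquad
J_+=\{t:\size_t(Y)\le K\,v_t(\bdy Y)\}.
\]
We claim that $d_Y(\mu_t,\lambda_-)=O(1)$ for $t\in J_-$. Let $\beta$ be the
$q_t$--shortest essential curve in $Y$. Some $\gamma\in\calP_t$ is either equal to
$\beta$ or crosses it. In both cases $\gamma$ cuts $Y$ and, by
Corollary~\ref{Cor:Collar},
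\[
h_t(\gamma)\le\ell_t(\gamma)\le 2e^{B/c}\,\size_t(Y)\le 2e^{B/c}K\,h_t(\bdy Y).
\]
That is, $\I(\gamma,\lambda_-)\le 2e^{B/c}K\,\I(\bdy Y,\lambda_-)$, and the claim
follows from Lemma~\ref{Lem:Band}. In the same way, $d_Y(\mu_t,\lambda_+)=O(1)$ for
$t\in J_+$.

The sets $J_\pm$ cover $(a,b)$, and hence $[a,b]$. If one of them contains $[a,b]$, we
are done. If not, they have a common point, since $[a,b]$ is connected. Then
$d_Y(\lambda_-,\lambda_+)=O(1)$, and again we are done.
\end{proof}

\begin{remark}
The interval $I'_Y$ used in \cite{Raf14} is defined differently. For a component
$\alpha$ of $\bdy Y$, let $t_\alpha\in[-\infty,\infty]$ be the time when
$h_t(\alpha)=v_t(\alpha)$. Take the largest interval about $t_\alpha$ on which
$M_t(\alpha,Y)\ge M$. Then $I'_Y$ is the intersection of these intervals over all
$\alpha$.

We have $I_Y\subset I'_Y$. Indeed, let $t\in I_Y$ and let $u$ lie between $t$ and
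$t_\alpha$. Equations~\eqref{Eq:hv} and \eqref{Eq:Arc} give
\[
\ell_u(\alpha)\le 2e^{-|t-u|}\ell_t(\alpha)
\qquad\text{and}\qquad
w_u(\alpha)\ge\tfrac12 e^{-|t-u|}w_t(\alpha).
\]
By \eqref{Eq:Wide} and Corollary~\ref{Cor:Width}, we get
$M_u(\alpha,Y)\ge c\log\frac{K-2}{64}=M$.

Also, $Y$ is isolated throughout $I'_Y$ by definition. So (2) holds on $I'_Y$ and (3)
holds outside of $I'_Y$. This is exactly \cite[Theorem 5.3]{Raf14}; as there, $p_t$ is
obtained by capping off $\sY$ in $q_t$.
\end{remark}

\section{No back-tracking}\label{Sec:Backtrack}

\subsection*{Annuli}
Let $\alpha$ be a curve and let $\sF$ be its flat cylinder. Let $\tau_t$ be a
non-singular $q_t$--straight line in the annular cover of $\alpha$ that crosses the
geodesic core perpendicularly. As in \cite{Raf14}, the projection of $\mu_t$ to the
annulus is the transversal $\tau_t$ if $\alpha\in\calP_t$. Otherwise it consists of the
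lifts of the curves of $\calP_t$ that cross $\alpha$. Up to a bounded error, $d_\alpha$
is the intersection number in the annular cover.

If $\sF$ is non-degenerate, let $\xi,\xi'\in\mathbb C$ be the $q_0$--holonomy vectors of
its core and of a segment crossing it, oriented so that
$\operatorname{Im}(\xi'/\xi)>0$. The restriction of $\calG$ to the annulus is the shape
of $\sF$, namely $\zeta_t=(g_t\xi')/(g_t\xi)\in\HH^2$. This is the \Teich geodesic of
the torus $\mathbb C/\langle\xi,\xi'\rangle$, so it is a geodesic in $\HH^2$. Its
imaginary part is the modulus of $\sF$ in $q_t$. If $\sF$ is degenerate, set
$\zeta_t=0$.

\begin{proposition}\label{Prop:Annuli}
For all $a,b\in\RR$,
\[
d_\alpha(\mu_a,\mu_b)=|\operatorname{Re}\zeta_a-\operatorname{Re}\zeta_b|+O(1).
\]
\end{proposition}

\begin{proof}
By Gauss--Bonnet, the intersection number of two geodesics crossing the annular cover
agrees, up to a bounded error, with their intersection number in $\sF$
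\cite[Lemma 3.8]{Raf05}. Inside $\sF$, the number $\operatorname{Re}\zeta_t$ measures
the twisting of the chosen segment relative to $\tau_t$. So the formula holds for
$d_\alpha(\tau_a,\tau_b)$. It remains to show that $d_\alpha(\gamma,\tau_t)=O(1)$ when
$\gamma\in\calP_t$ crosses $\alpha$.

In the completed universal cover, take crossing geodesic lifts $\tilde\alpha$ and
$\tilde\gamma$. Let $\tau^k$, $k\in\ZZ$, be the lifts of $\tau_t$ crossing
$\tilde\alpha$, and suppose that $n$ of them separate the endpoints of $\tilde\gamma$.
We have to bound $n$. Let $g$ generate the stabilizer of $\tilde\gamma$. The lines
$g^{-1}\tilde\alpha$ and $g\tilde\alpha$ cut off two intervals at infinity, each
containing one endpoint of $\tilde\gamma$. Since $\alpha$ is simple, each interval is
disjoint from its translates along $\tilde\alpha$, and so contains an endpoint of at
most one $\tau^k$. Hence at least $n-2$ of the $\tau^k$ separate $g^{-1}\tilde\alpha$
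from $g\tilde\alpha$. They all meet a segment of $\tilde\gamma$ of length
$2\ell_t(\gamma)$ that joins these two lines.

The nearest point projection to $\tilde\alpha$ is $1$--Lipschitz and sends the $\tau^k$
to points spaced $\ell_t(\alpha)$ apart. Therefore
$(n-3)\,\ell_t(\alpha)\le2\ell_t(\gamma)$, and $n=O(1)$ by Corollary~\ref{Cor:Collar}.
\end{proof}

A geodesic in $\HH^2$ is a semicircle or a vertical line. So the set of times when
$\sF$ has modulus at least $M$ is an interval, and $\operatorname{Re}\zeta_t$ varies by
at most $2M$ on each component of its complement. This is Theorem~\ref{Thm:A} for
annuli.

\subsection*{The reverse triangle inequality}
We now prove Theorem~\ref{Thm:B} in the form given in \cite[Theorem 6.1]{Raf14}.

\begin{theorem}
For every subsurface $Y$ and all $r\le s\le t$,
\[
d_Y(\mu_r,\mu_s)+d_Y(\mu_s,\mu_t)\le d_Y(\mu_r,\mu_t)+O(1).
\]
\end{theorem}

\begin{proof}
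For an annulus, this follows from Proposition~\ref{Prop:Annuli}, since
$\operatorname{Re}\zeta_t$ is monotone. For a pair of pants it is trivial. For $Y=S$ it
is the theorem of Masur and Minsky \cite[Theorems 2.3 and 2.6]{MM99}: the curve complex
is hyperbolic, and the shortest curves along a \Teich geodesic form a uniform
unparametrized quasi-geodesic in it. (For the once-punctured torus and the
four-times-punctured sphere, this is a classical fact about the Farey graph.)

In the remaining cases we use Theorem~\ref{Thm:Main}. By part (3), we may assume that
$I_Y$ is non-empty, and we may replace $r$, $s$ and $t$ with the nearest points of
$I_Y$. Let $u\in I_Y$. Since $M>B$, no curve of $\calP_u$ crosses $\bdy Y$. Thus
$\calP_u$ contains $\bdy Y$ and restricts to a pants decomposition of $Y$. If we use it
to define $x_u\rY$, its curves have bounded hyperbolic length there. By part (2) they
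have bounded length in $y_u$ as well. So the projection of $\mu_u$ is a bounded distance
in $\AC(Y)$ from the shortest curve of $y_u$. The inequality follows from the theorem of
Masur and Minsky applied to $\calF$.
\end{proof}

\begin{thebibliography}{BMMS14}

\bibitem[Ahl73]{Ahl73}
L.~V. Ahlfors.
\newblock {\em Conformal invariants: topics in geometric function theory}.
\newblock McGraw-Hill, New York, 1973.

\bibitem[Bus92]{Bus92}
P.~Buser.
\newblock {\em Geometry and spectra of compact Riemann surfaces}.
\newblock Birkh\"auser, Boston, 1992.

\bibitem[BMMS14]{BMMS14}
P.~Buser, E.~Makover, B.~Muetzel, and R.~Silhol.
\newblock Quasiconformal embeddings of Y-pieces.
\newblock {\em Comput. Methods Funct. Theory}, 14:431--452, 2014. arXiv:1311.0687.

\bibitem[Ker80]{Ker80}
S.~P. Kerckhoff.
\newblock The asymptotic geometry of Teichm\"uller space.
\newblock {\em Topology}, 19(1):23--41, 1980.

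\bibitem[MM99]{MM99}
H.~A. Masur and Y.~N. Minsky.
\newblock Geometry of the complex of curves. I. Hyperbolicity.
\newblock {\em Invent. Math.}, 138(1):103--149, 1999.

\bibitem[MM00]{MM00}
H.~A. Masur and Y.~N. Minsky.
\newblock Geometry of the complex of curves. II. Hierarchical structure.
\newblock {\em Geom. Funct. Anal.}, 10(4):902--974, 2000.

\bibitem[Min92]{Min92}
Y.~N. Minsky.
\newblock Harmonic maps, length, and energy in Teichm\"uller space.
\newblock {\em J. Differential Geom.}, 35(1):151--217, 1992.

\bibitem[Min96]{Min96}
Y.~N. Minsky.
\newblock Extremal length estimates and product regions in Teichm\"uller space.
\newblock {\em Duke Math. J.}, 83(2):249--286, 1996.

\bibitem[MT17]{MT17}
Y.~N. Minsky and S.~J. Taylor.
\newblock Fibered faces, veering triangulations, and the arc complex.
\newblock {\em Geom. Funct. Anal.}, 27(6):1450--1496, 2017. arXiv:1605.08943.

\bibitem[Raf05]{Raf05}
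K.~Rafi.
\newblock A characterization of short curves of a Teichm\"uller geodesic.
\newblock {\em Geom. Topol.}, 9:179--202, 2005.

\bibitem[Raf07a]{Raf07a}
K.~Rafi.
\newblock A combinatorial model for the Teichm\"uller metric.
\newblock {\em Geom. Funct. Anal.}, 17(3):936--959, 2007.

\bibitem[Raf07b]{Raf07b}
K.~Rafi.
\newblock Thick-thin decomposition for quadratic differentials.
\newblock {\em Math. Res. Lett.}, 14(2):333--341, 2007.

\bibitem[Raf14]{Raf14}
K.~Rafi.
\newblock Hyperbolicity in Teichm\"uller space.
\newblock {\em Geom. Topol.}, 18(5):3025--3053, 2014. arXiv:1011.6004.

\end{thebibliography}

\end{document}
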